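# A short proof of the Conway–Yang description of $R^t(K,\mu)\cap L^\infty(\mu)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** When multiplication by $z$ on $R^t(K,\mu)$ is pure, its commutant is isometrically and weak-star isomorphic to $H^\infty(\mathcal R)$ for a Borel set $\mathcal R\subset K$. We give a short proof whose only deep input is Tolsa's theorem on analytic capacity. We define $\mathcal R$ through annihilators that are absolutely continuous with respect to area. This removes the need for principal values, rectifiability and jump formulas.

## 1. Introduction

Let $K\subset\mathbb C$ be compact, $\mu$ a finite positive Borel measure on $K$, and $1\le t<\infty$. Let $R^t(K,\mu)$ be the closure in $L^t(\mu)$ of $\operatorname{Rat}(K)$, the rational functions with poles off $K$. It is *pure* if it has no nontrivial direct $L^t$ summand. With $1/t+1/t'=1$, put
$$A=R^t(K,\mu)\cap L^\infty(\mu),\qquad G=\Big\{g\in L^{t'}(\mu):\int qg\,d\mu=0\ \text{ for all }q\in\operatorname{Rat}(K)\Big\}.$$

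Write $m$ for area measure and $\hat\nu(z)=\int(w-z)^{-1}d\nu(w)$ for the Cauchy transform. For a bounded Borel set $\mathcal R$, let $H(\mathcal R)$ consist of the functions that are bounded and analytic off some compact subset of $\mathbb C\setminus\mathcal R$. Let $H^\infty(\mathcal R)$ be its weak-star closure in $L^\infty(m|_{\mathcal R})$.

**Theorem.** *Suppose $R^t(K,\mu)$ is pure. Then there are a Borel set $\mathcal R\subset K$ with $\operatorname{spt}\mu\subset\overline{\mathcal R}$, and an isometric algebra isomorphism and weak-star homeomorphism $\rho$ of $A$ onto $H^\infty(\mathcal R)$, such that*

(i) *$\rho q=q$ for $q\in\operatorname{Rat}(K)$;*

(ii) *$\widehat{g\mu}=0$ $m$-a.e. off $\mathcal R$, for $g\in G$;*

(iii) *$\rho f\cdot\widehat{g\mu}=\widehat{fg\mu}$ $m$-a.e., for $f\in A$ and $g\in G$.*

**Previous work.** This is Theorem 1.1 of Yang [14]. It appeared earlier in the memoir of Conway and Yang [5]. It extends Thomson's theorem on polynomials [9] and the results of Conway–Elias [4] and Brennan [2] for special $K$. Chaumat [3] treated the weak-star closure of $\operatorname{Rat}(K)$.

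The simplest previous proof I know is that of [14]. Besides Tolsa's theorem [11], it uses:

- the existence of principal values off sets of zero analytic capacity, and maximal and $L^2$ estimates for the Cauchy integral;
- David's theorem on unrectifiable sets and the Coifman–McIntosh–Meyer theorem;
- a Plemelj formula for arbitrary measures and a capacitary density theorem for $\mathcal R$;
- an approximation theorem from [13], proved with Paramonov's grouping scheme [8].

**What is new.** The proof below invokes none of the results in this list, and no result of [5], [13] or [14]. There are three changes.

1. The earlier proofs define $\mathcal R$ through the transforms $\widehat{g\mu}$. These jump across curves charged by $\mu$, and the jumps must be located and analysed. We use instead the annihilators of the *range* of $\rho$. They lie in $L^1(m)$, so their transforms are continuous off open sets of small capacity (§4).
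2. The transforms $\widehat{g\mu}$ are then needed only $m$-almost everywhere. The main capacity estimate comes from one elementary inequality, (11) below (§5).
3. We approximate inside the graph of $\rho$, which is an algebra. There Vitushkin's original two-scale argument suffices, with no density hypothesis on $\mathcal R$ (§6).

We also show that our $\mathcal R$ is the smallest possible set, up to zero analytic capacity. The further results of [5, 14] on boundary values and capacitary density are not part of the Theorem, and we do not reprove them.

**Borrowed ideas.** The construction of $\rho$, the use of powers to remove constants, and the plan of checking a Vitushkin-type condition with limits of positive measures come from [14]. Section 6 adapts Vitushkin's method [12]; see [7, Ch. VIII] and [6]. Lemma 1 is a variant of the weak-type inequality in [10], and §4 imitates the usual construction of quasicontinuous functions. For earlier uses of Tolsa's theorem in mean approximation, see [1, 2].

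## 2. Tools

"A.e." refers to $m$ unless another measure is named. Measures other than $m$ are finite and compactly supported. Discs are closed, and $\lambda D$ is the concentric dilate of $D$. The symbol $\|\cdot\|$ denotes the essential supremum of a function or the total variation of a measure. Constants implied by $\lesssim$ are absolute. Where an element of $L^\infty(m)$ has an analytic representative, we use that representative.

**Cauchy transforms.** If $D$ is a disc of radius $r$, then $\int_D|w-z|^{-1}dm(z)\le2\pi r$. So the integral defining $\hat\nu$ converges absolutely a.e., and
$$\int_D|\hat\nu|\,dm\le 2\pi r\|\nu\|.\tag{1}$$
As distributions, $\bar\partial\hat\nu=-\pi\nu$. For a function $u$ write $\hat u=\widehat{um}$. If $u$ is bounded with compact support, then $\hat u$ is uniformly continuous, and
$$\int\hat u\,d\nu=-\int u\hat\nu\,dm,\tag{2}$$
$$\bar\partial(\hat u\hat\nu)=-\pi(\hat u\,\nu+u\hat\nu\,m).\tag{3}$$
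Formula (2) is Fubini's theorem. Formula (3) is Leibniz's rule for smooth $u$, and follows in general by mollifying $u$.

**Localization.** For $F\in L^\infty(m)$ and $\varphi\in C_c^\infty(\mathbb C)$, put
$$\Lambda_F(\varphi)=\frac1\pi\int F\,\bar\partial\varphi\,dm,\qquad T_\varphi F=\varphi F+\frac1\pi\widehat{F\bar\partial\varphi}.$$
Then $\bar\partial T_\varphi F=\varphi\,\bar\partial F$, and $T_\varphi F$ vanishes at infinity. By Weyl's lemma and Liouville's theorem, $T_\varphi1=0$, and $T_\varphi\hat\nu=\widehat{\varphi\nu}$ whenever $\hat\nu$ is bounded. If $\varphi$ is supported in a disc $D$ of radius $r$, the definition gives
$$\|T_\varphi F\|\le3r\|\nabla\varphi\|\|F\|,\qquad T_\varphi F(z)=-\frac{\Lambda_F(\varphi)}{z}-\frac{\Lambda_F(w\varphi)}{z^2}+O(z^{-3})\quad(z\to\infty),\tag{4}$$
where $w$ denotes the coordinate function.

**Analytic capacity.** For compact $E$, $\gamma(E)$ is the supremum of $\lim_{z\to\infty}|zF(z)|$ over functions $F$ that are analytic off $E$, bounded by $1$, and zero at infinity. For other sets, take the supremum over compact subsets. If $F$ is analytic off a closed set $E$, then $T_\varphi F$ is analytic off $D\cap E$, so (4) gives
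$$|\Lambda_F(\varphi)|\le3r\|\nabla\varphi\|\|F\|\,\gamma(D\cap E).\tag{5}$$

Call a positive measure $\eta$ *admissible* if $|\hat\eta|\le1$ a.e. If such an $\eta$ is supported in a disc $D$ of radius $r$, then $\|\eta\|\le\gamma(D)=r$. Applying $\int\varphi\,d\eta=\Lambda_{\hat\eta}(\varphi)$ to a bump function shows that every admissible $\eta$ satisfies $\eta(D(z,r))\lesssim r$ for all $z$ and $r$.

**Tolsa's theorem** [11, Theorems 1.1 and 1.4].

(a) *Every compact set $E$ supports an admissible $\eta$ with $\gamma(E)\lesssim\|\eta\|$.*

(b) *For Borel sets $X_1,X_2,\dots$, one has $\gamma(\bigcup X_i)\lesssim\sum\gamma(X_i)$.*

Consequently, if $E$ is compact and $\Omega$ is open, there is an admissible $\eta$ with
$$\operatorname{spt}\eta\subset E\setminus\Omega,\qquad\gamma(E)\lesssim\|\eta\|+\gamma(\Omega).\tag{6}$$

For locally integrable $u$, let $M_\varepsilon u(z)$ be the mean of $u$ over $D(z,\varepsilon)$. It is continuous in $z$.

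**Lemma 1.** *For $a,\varepsilon>0$, we have $\gamma\{M_\varepsilon|\hat\nu|>a\}\lesssim\|\nu\|/a$. If $u$ is bounded with compact support, then $\gamma\{|\hat u|>a\}\lesssim\|u\|_1/a$.*

*Proof.* Let $v=M_\varepsilon\hat\nu$. By (b), it suffices to bound $\gamma(E)$ for compact sets $E\subset\{M_\varepsilon|\hat\nu|>a\}$ on which $v$ takes values in one closed quadrant. Take $\eta$ on $E$ as in (a). By Fubini's theorem,
$$\int|v|\,d\eta\le\sqrt2\,\Big|\int v\,d\eta\Big|=\sqrt2\,\Big|\int M_\varepsilon\hat\eta\,d\nu\Big|\le\sqrt2\,\|\nu\|.$$

The mean of $|(w-x)^{-1}-(w-y)^{-1}|$ over $x,y\in D(z,\varepsilon)$ is $\lesssim\varepsilon(\varepsilon+|w-z|)^{-2}$. Indeed, use (1) when $|w-z|\le2\varepsilon$, and combine the fractions otherwise. Hence
$$M_\varepsilon|\hat\nu|(z)\lesssim|v(z)|+\int\frac{\varepsilon\,d|\nu|(w)}{(\varepsilon+|w-z|)^2}.$$
Since $\eta(D(w,r))\lesssim r$, summing over dyadic annuli gives $\int\varepsilon(\varepsilon+|w-z|)^{-2}d\eta(z)\lesssim1$. Therefore
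$$a\gamma(E)\lesssim\int M_\varepsilon|\hat\nu|\,d\eta\lesssim\|\nu\|.$$

For the second assertion, each compact subset of $\{|\hat u|>a\}$ lies in $\{M_\varepsilon|\hat u|>a\}$ for small $\varepsilon$. ∎

## 3. The map $\rho$ and its graph

By the Hahn–Banach theorem, $A$ is the annihilator of $G$ in $L^\infty(\mu)$, so it is weak-star closed. Choose $g_1,g_2,\ldots\in G$ dense in $G$ for the $L^1(\mu)$ norm. Every $L^t$ function carried by the common zero set of the $g_j$ annihilates $G$, and so belongs to $R^t(K,\mu)$. By purity, *that common zero set is $\mu$-null*.

Put $U_j=\widehat{g_j\mu}$. Let $N$ be the Borel set of points at which some $U_j$ converges absolutely and is nonzero. Each $U_j$ vanishes off $K$, so $N\subset K$. By (1) and density, $\widehat{g\mu}=0$ a.e. off $N$ for every $g\in G$.

Let $q\in\operatorname{Rat}(K)$ and $g\in G$. If $z$ is not a pole of $q$, the function $w\mapsto(q(w)-q(z))/(w-z)$ belongs to $\operatorname{Rat}(K)$. Hence $q\,\widehat{g\mu}=\widehat{qg\mu}$ a.e.

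For $f\in A$, choose an *approximating sequence*: functions $q_n\in\operatorname{Rat}(K)$ with $\sum\|q_n-f\|_{L^t(\mu)}<\infty$. Then $q_n\to f$ $\mu$-a.e. By Hölder's inequality and (1), $q_n\widehat{g\mu}\to\widehat{fg\mu}$ a.e. So $q_n$ converges a.e. on $N$ to a function $\rho f$. Setting $\rho f=0$ off $N$, we have
$$\rho f\cdot\widehat{g\mu}=\widehat{fg\mu}\quad\text{a.e.}\qquad(g\in G).\tag{7}$$
This identity determines $\rho f$ on $N$. In particular, $\rho$ is linear and $\rho q=q$ on $N$. Define
$$\mathcal A=\{(f,F)\in A\times L^\infty(m):F=\rho f\text{ a.e. on }N\},\qquad\|(f,F)\|=\max(\|f\|,\|F\|).$$

**Lemma 2.**

(a) *A pair $(f,F)\in L^\infty(\mu)\times L^\infty(m)$ belongs to $\mathcal A$ if and only if*
$$\bar\partial(FU_j)=-\pi fg_j\mu\quad\text{for all }j.\tag{8}$$
*In particular, $\mathcal A$ is weak-star closed.*

(b) *If $(f,F)\in\mathcal A$ and $F$ is analytic on an open set $V$, then $f=F$ $\mu$-a.e. on $V$.*

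(c) *$A$ and $\mathcal A$ are algebras, and $\rho:A\to L^\infty(m|_N)$ is an injective, contractive, weak-star continuous homomorphism.*

*Proof.* (a) Differentiating (7) gives (8). Conversely, test (8) against a function equal to $1$ near $K$. This gives $\int fg_j\,d\mu=0$ for all $j$, so $f\in A$. Then $(F-\rho f)U_j$ is entire by Weyl's lemma. It has compact support, so it vanishes.

(b) On $V$ we have $\bar\partial(FU_j)=-\pi Fg_j\mu$, so $(f-F)g_j=0$ $\mu$-a.e. there. Now use purity.

(c) If $f\in A$ and $g\in G$, then $fg\in G$, because $\int qfg\,d\mu=\lim\int qq_ng\,d\mu=0$ for $q\in\operatorname{Rat}(K)$. Thus $A$ is an algebra, and two applications of (7) show that $\rho$ is multiplicative. So $\mathcal A$ is an algebra too. By (7) and (1),
$$\int_K|\rho f|^n|U_j|\,dm\le C_K\|f\|^n\|g_j\mu\|\quad\text{for all }n,$$
whence $\|\rho f\|\le\|f\|$. Injectivity is (b) with $F=0$. By (a) and the weak-star compactness of balls, $\rho$ is weak-star continuous on bounded sets. It is therefore weak-star continuous, by the Krein–Šmulian theorem. ∎

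## 4. The set $\mathcal R$

Let $B=\{F\in L^\infty(m):F|_N\in\rho(A)\}$, and let $\overline B$ be its weak-star closure. Choose a dense sequence $(h_j)$ in the annihilator of $B$ in $L^1(m)$. Then $F\in\overline B$ if and only if $\int Fh_j\,dm=0$ for all $j$. Each $h_j$ vanishes a.e. off $N$, since functions in $B$ are arbitrary there.

For $j,k\ge1$, choose bounded functions $h_{jk}$, zero off $K$, with $\|h_{jk}-h_j\|_1\le4^{-j-k}$. Define the Borel sets
$$Z=\Big\{z:\lim_{k\to\infty}\hat h_{jk}(z)=0\text{ for every }j\Big\},\qquad\mathcal R=\mathbb C\setminus Z.$$
By (1), $Z$ is the common zero set of the $\hat h_j$, up to a set of zero area. If $z\notin K$, the function $w\mapsto 1_K(w)/(w-z)$ belongs to $B$, so $\hat h_{jk}(z)\to\hat h_j(z)=0$. Thus $\mathcal R\subset K$.

For $p\ge1$, consider the open sets
$$\Omega_p=\bigcup_{j+k\ge p}\big\{|\hat h_{j,k+1}-\hat h_{jk}|>2^{-j-k}\big\}.$$
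By Lemma 1 and semiadditivity,
$$\gamma(\Omega_p)\lesssim\sum_{j+k\ge p}2^{-j-k}\longrightarrow0\qquad(p\to\infty).\tag{9}$$
For each $j$ and $p$, the sequence $(\hat h_{jk})_k$ converges uniformly off $\Omega_p$.

**Lemma 3.** *Let $\eta$ be admissible, with support disjoint from some $\Omega_p$. Then $\operatorname{spt}\eta\subset Z$ if and only if $\widehat{\psi\eta}\in\overline B$ for every $\psi\in C_c^\infty(\mathbb C)$.*

*Proof.* On $\operatorname{spt}\eta$, the functions $\hat h_{jk}$ converge uniformly to a continuous function $v_j$. Since $\widehat{\psi\eta}=T_\psi\hat\eta$ is bounded, we may pass to the limit in (2) to get
$$\int\psi v_j\,d\eta=-\int\widehat{\psi\eta}\;h_j\,dm.$$
The left side vanishes for all $\psi$ and $j$ exactly when every $v_j$ vanishes on $\operatorname{spt}\eta$. ∎

A *block* is a positive measure $\eta$ with compact support in $Z$ for which there is a pair $b_\eta=(f,\hat\eta)\in\mathcal A$ with $\|b_\eta\|\le1$. For a disc $D$ of radius $r$, put
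$$\alpha(D)=\sup\{\|\eta\|:\eta\text{ is a block supported in }D\}.$$
Blocks are admissible, so $\alpha(D)\le r$.

We say that $F\in L^\infty(m)$ is *$L$-dominated* if it has compact support, $\|F\|\le L$, and
$$|\Lambda_F(\varphi)|\le L\,r\|\nabla\varphi\|\,\alpha(D)\tag{10}$$
for every disc $D$, of any radius $r$, and every smooth $\varphi$ supported in $D$.

## 5. The main estimate

**Lemma 4.** *If $f\in A$ and $\|\rho f\|\le1$, then $\rho f$ agrees a.e. on $N$ with a $C$-dominated function $F$, where $C$ is absolute.*

*Proof.* Let $(q_n)$ be an approximating sequence for $f$, and put
$$K_n=\{z\in K:|q_n(z)|\le2\},\qquad\nu_{nj}=(q_n-f)g_j\mu.$$
For each $j$, $\|\nu_{nj}\|\to0$. By (7), $\hat\nu_{nj}=(q_n-\rho f)U_j$ a.e. We have $|q_n-\rho f|\ge1$ a.e. on $K\setminus K_n$, and $U_j=0$ off $K$. Therefore
$$|U_j|\le|\hat\nu_{nj}|\quad\text{a.e. on }\mathbb C\setminus K_n.\tag{11}$$

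Choose open sets $V_n\supset K_n$, all inside one disc, on which $q_n$ is analytic and $|q_n|<3$. The function $F_n=q_n1_{V_n}$ is analytic off $\partial V_n$. Almost every point of $N$ lies in $K_n$ for all large $n$, so $F_n\to\rho f$ a.e. on $N$. Pass to a subsequence such that $F_n\to F$ weak-star in $L^\infty(m)$. Then $F$ has compact support, $\|F\|\le3$, and $F=\rho f$ a.e. on $N$.

Fix a disc $D$ and put $E_n=D\cap\partial V_n$. By (5) applied to $F_n$, it suffices to prove
$$\liminf_n\gamma(E_n)\lesssim\alpha(D).$$

Fix $p$. The compact sets $E_n$ and $K_n$ are disjoint. Choose $0<\varepsilon_n<1/n$ so that $D(z,\varepsilon_n)$ misses $K_n$ for every $z\in E_n$. By Lemma 1 and semiadditivity, the open set
$$X_n=\bigcup_j\big\{M_{\varepsilon_n}|\hat\nu_{nj}|>2^{j+p}\|\nu_{nj}\|\big\}$$
satisfies $\gamma(X_n)\lesssim2^{-p}$. By (6), there is an admissible $\eta_n$ supported in $E_n\setminus(X_n\cup\Omega_p)$ with
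$$\gamma(E_n)\lesssim\|\eta_n\|+2^{-p}+\gamma(\Omega_p).\tag{12}$$

The masses $\|\eta_n\|$ are at most the radius of $D$. Along a subsequence, $\eta_n$ converges weak-star to a positive measure $\eta$ supported in $D\setminus\Omega_p$, and $\|\eta_n\|\to\|\eta\|$. We show that $\eta$ is a block.

Put $u_n(z)=\eta_n(D(z,\varepsilon_n))/(\pi\varepsilon_n^2)$. Then $u_nm\to\eta$ weak-star, and $\hat u_n=M_{\varepsilon_n}\hat\eta_n$ is bounded by $1$ everywhere. By (11) and the definition of $X_n$, for each $j$,
$$\int u_n|U_j|\,dm=\int M_{\varepsilon_n}|U_j|\,d\eta_n\le2^{j+p}\|\nu_{nj}\|\,\|\eta_n\|\longrightarrow0.\tag{13}$$

Let $\psi\in C_c^\infty(\mathbb C)$. The continuous functions $W_n=\widehat{\psi u_n}=T_\psi\hat u_n$ are uniformly bounded, by (4). By (2), they converge weak-star in $L^\infty(m)$ to $\widehat{\psi\eta}$. Let $f_\psi$ be a weak-star cluster point of $(W_n)$ in $L^\infty(\mu)$. By (3),
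$$\bar\partial(W_nU_j)=-\pi W_ng_j\mu-\pi\psi u_nU_j\,m.$$
The last term tends to zero by (13). So $(f_\psi,\widehat{\psi\eta})$ satisfies (8), and belongs to $\mathcal A$.

Taking $\psi=1$ on the $1$-neighbourhood of $D$ gives a pair $(f_\psi,\hat\eta)\in\mathcal A$ of norm at most $1$. Since $\widehat{\psi\eta}\in B$ for every $\psi$, Lemma 3 gives $\operatorname{spt}\eta\subset Z$. Thus $\eta$ is a block, and (12) yields
$$\liminf_n\gamma(E_n)\lesssim\alpha(D)+2^{-p}+\gamma(\Omega_p).$$
Let $p\to\infty$ and use (9). ∎

## 6. Approximation by blocks

**Lemma 5.** *If $F$ is $L$-dominated, then $F|_{\mathcal R}\in H^\infty(\mathcal R)$, and $(f,F)\in\mathcal A$ for some $f$ with $\|f\|\lesssim L$.*

*Proof.* We may assume $L=1$. By the *partition at scale $s$* we mean a smooth partition of unity subordinate to the discs of radius $s$ centred on the lattice $s(\mathbb Z+i\mathbb Z)$, with gradients $\lesssim1/s$.

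Let $\varphi$ belong to the partition at scale $\delta$, with disc $D=D(z_0,\delta)$. Let $F_D$ be the mean of $F$ on $D$, and put
$$\omega=\delta^{-2}\int_D|F-F_D|\,dm\le2\pi.$$
In Steps 1 and 2 we construct $b\in\mathcal A$, a polynomial in the pairs $b_\eta$ of blocks supported in $3D$. Writing $P$ for its second component, it will satisfy
$$\|b\|\lesssim1,\qquad T_\varphi F-P=O(z^{-3})\text{ at }\infty,\qquad\int_{\lambda D}|P|\,dm\lesssim\lambda\delta^2\sqrt\omega\quad(\lambda\ge1).\tag{14}$$
Put $s=\alpha(3D)/3\le\delta$. If $s=0$, then $b=0$ works, by (4) and (10). So assume $s>0$.

*Step 1: subdivide at scale $s$.* Let $\psi_1,\psi_2,\ldots$ be the finitely many members of the partition at scale $s$ whose discs $\Delta_k=D(w_k,s)$ meet $D$. These discs lie in $3D$. Choose blocks $\eta_k$ in $\Delta_k$ with masses $a_k\ge\alpha(\Delta_k)/2$. Write $b_k=b_{\eta_k}$ and $S=\sum a_k$.

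Both components of $b_k$ are bounded by $1$. By Lemma 2(b), both are bounded by $2a_k/|z-w_k|$ where $|z-w_k|>2s$. Since $a_k\le s$, Hölder's inequality gives, in each component,
$$\sum_k|b_k(z)|\lesssim1+\Big(\sum_ka_k^{3/2}\Big)^{2/3}\Big(\sum_{|z-w_k|>2s}|z-w_k|^{-3}\Big)^{1/3}\lesssim1+(S/s)^{2/3}.$$
Dividing $\sum\eta_k$ by a constant times the right side therefore gives a block in $3D$. Since $\alpha(3D)=3s$, it follows that $S/s\lesssim1+(S/s)^{2/3}$. Hence
$$S\lesssim s,\qquad\sum_k|b_k|\lesssim1.\tag{15}$$

*Step 2: match two Laurent coefficients.* Let $\zeta_k\in\Delta_k$ be the barycentre of $\eta_k$, with $\zeta_k=w_k$ if $a_k=0$. Put
$$c_k=\Lambda_F(\varphi\psi_k),\qquad d_k=\Lambda_F\big((w-\zeta_k)\varphi\psi_k\big),\qquad d=\sum_kd_k.$$
The two test functions have gradients $\lesssim1/s$ and $\lesssim1$, respectively. So (10) gives $|c_k|+|d_k|/s\lesssim a_k$. Replacing $F$ by $F-F_D$ in the definition of $\Lambda_F$ also bounds this quantity by a constant times $s^{-1}\int_{D\cap\Delta_k}|F-F_D|\,dm$. Summing over $k$, we obtain
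$$\sum_k|c_k|+\frac{|d|}{s}\lesssim\min\Big(s,\frac{\delta^2\omega}{s}\Big)\le\delta\sqrt\omega.\tag{16}$$

Choose a block $\sigma$ in $3D$ of mass $a\ge s$. Define
$$b=\sum_k\frac{c_k}{a_k}\,b_k-\frac d{a^2}\,b_\sigma^2\ \in\mathcal A,$$
omitting the terms with $a_k=0$, for which $c_k=d_k=0$. Since $|c_k|\lesssim a_k$ and $|d|\lesssim s^2$, (15) gives $\|b\|\lesssim1$.

At infinity, $\hat\eta_k=-a_k/z-a_k\zeta_k/z^2+O(z^{-3})$ and $\hat\sigma^2=a^2/z^2+O(z^{-3})$. Thus
$$P(z)=-\frac{\sum c_k}{z}-\frac{\sum(c_k\zeta_k+d_k)}{z^2}+O(z^{-3}).$$
The numerators are $\Lambda_F(\varphi)$ and $\Lambda_F(w\varphi)$, which matches (4). Finally, (1) and $|\hat\sigma|^2\le|\hat\sigma|$ give
$$\int_{\lambda D}|P|\,dm\lesssim\lambda\delta\Big(\sum|c_k|+\frac{|d|}{a}\Big).$$
With (16), this completes the proof of (14).

*Step 3: estimate the local error.* The function $e=T_\varphi F-P$ is bounded by an absolute constant, analytic off $3D$, and $O(z^{-3})$ at infinity. The maximum principle, applied to $(z-z_0)^3e$ outside $4D$, gives
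$$|e(z)|\lesssim(1+|z-z_0|/\delta)^{-3}\quad\text{a.e.}\tag{17}$$
Since $T_\varphi F=T_\varphi(F-F_D)$, (1) gives $\int_{\lambda D}|T_\varphi F|\,dm\lesssim\lambda\delta^2\omega$. Using this and (14) inside $\lambda D$, and (17) outside, we get
$$\|e\|_1\lesssim\delta^2\big(\lambda\sqrt\omega+1/\lambda\big)\qquad(\lambda\ge1).\tag{18}$$

*Step 4: sum.* Let $\delta\le1$. Carry out the construction for each member $\varphi_i$ of the partition at scale $\delta$ whose disc $D_i$ meets the support of $F$. There are at most $C_F\delta^{-2}$ of them, and $F=\sum_iT_{\varphi_i}F$. Denote the resulting pairs by $b^{(i)}$, and put
$$(f_\delta,F_\delta)=\sum_ib^{(i)}\in\mathcal A.$$
The function $F_\delta$ is bounded and analytic off a finite union of supports of blocks. So $F_\delta\in H(\mathcal R)$.

Summing (17) over the lattice gives $\|F-F_\delta\|\lesssim1$. Summing (18) and using the Cauchy–Schwarz inequality gives
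$$\|F-F_\delta\|_1\lesssim\lambda\Big(C_F\sum_i\int_{D_i}|F-F_{D_i}|\,dm\Big)^{1/2}+\frac{C_F}\lambda.$$
The sum on the right tends to zero with $\delta$. This is clear for continuous functions of compact support. It follows for $F$ by $L^1$ approximation, since the discs have bounded overlap. Letting $\delta\to0$ and then $\lambda\to\infty$ shows that $F_\delta\to F$ in $L^1(m)$. Being uniformly bounded, the $F_\delta$ also converge weak-star. Hence $F|_{\mathcal R}\in H^\infty(\mathcal R)$.

It remains to bound $f_\delta$. Let $V$ be the interior of any disc of radius $\delta$. Remove from $\sum b^{(i)}$ the boundedly many terms for which $3D_i$ meets $V$. The remainder $(f',F')\in\mathcal A$ has $\|F'\|\lesssim1$, and $F'$ is analytic on $V$. By Lemma 2(b), $|f'|\lesssim1$ $\mu$-a.e. on $V$. Each removed term has norm $\lesssim1$, and $V$ was arbitrary, so $\|f_\delta\|\lesssim1$. Since $\mathcal A$ is weak-star closed, any weak-star cluster point $f$ of $f_\delta$ as $\delta\to0$ has the required properties. ∎

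## 7. Proof of the Theorem

**The map $\rho$ is isometric.** Let $f\in A$ with $\|\rho f\|\le1$, and take $F$ from Lemma 4. Lemma 5 gives $f'\in A$ with $\rho f'=\rho f$ and $\|f'\|\lesssim1$. By injectivity, $f'=f$. Thus $\|f\|\le C\|\rho f\|$ for all $f\in A$. Apply this to $f^n$, take $n$th roots, and let $n\to\infty$. Together with Lemma 2(c), this gives $\|f\|=\|\rho f\|$.

A weak-star continuous linear isometry is the adjoint of a quotient map. So $\rho$ has weak-star closed range and is a weak-star homeomorphism onto it. In particular, $\overline B=B$.

**The sets $\mathcal R$ and $N$ agree up to zero area.** Let $u$ be bounded, compactly supported, and zero on $N$. By (3) and (8), $(\hat u,\hat u)\in\mathcal A$. Hence $\int u\hat h_j\,dm=-\int\hat uh_j\,dm=0$. So every $\hat h_j$ vanishes a.e. off $N$, and $m(\mathcal R\setminus N)=0$.

Now let $u=1_{N\cap Z}$. Then $\int\hat uh_j\,dm=-\int u\hat h_j\,dm=0$ for all $j$, so $\hat u\in\overline B=B$. Choose $f$ with $(f,\hat u)\in\mathcal A$. Comparing (3) with (8) gives
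$$\tau_j:=(f-\hat u)g_j\,\mu=uU_j\,m.$$
An approximating sequence for $f$ converges to $f$ $\mu$-a.e., and to $\hat u$ a.e. on $N$. The measure $\tau_j$ is absolutely continuous with respect to both $\mu$ and $m|_N$, so $f=\hat u$ $|\tau_j|$-a.e. But $\tau_j$ is carried by $\{f\ne\hat u\}$. Thus $\tau_j=0$ for every $j$, and $m(N\cap Z)=0$.

We may therefore regard $\rho$ as a map into $L^\infty(m|_{\mathcal R})$. Properties (i)–(iii) now follow from §3. Lemmas 4 and 5 give $\rho(A)\subset H^\infty(\mathcal R)$.

**The map $\rho$ is onto.** Let $F\in H(\mathcal R)$ be bounded and analytic off a compact set $E\subset Z$. Redefine $F$ to be zero on $E$ and outside a disc containing $K$ in its interior, and add the boundary circle of that disc to $E$. This does not change $F|_{\mathcal R}$, and $E$ is still a compact subset of $Z$.

Fix a disc $D$ and an integer $p$. By (6), there is an admissible $\eta$ supported in $(D\cap E)\setminus\Omega_p$ with
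$$\gamma(D\cap E)\lesssim\|\eta\|+\gamma(\Omega_p).$$
By Lemma 3, $\hat\eta\in\overline B=B$. Since $\rho$ is isometric, $\eta$ is a block. Letting $p\to\infty$ gives $\gamma(D\cap E)\lesssim\alpha(D)$.

By (5), $F$ is $L$-dominated for some $L$. So $F|_{\mathcal R}\in\rho(A)$ by Lemma 5. Since $\rho(A)$ is weak-star closed, it equals $H^\infty(\mathcal R)$.

**The support of $\mu$.** On the open set $\mathbb C\setminus\overline{\mathcal R}$, every $U_j$ vanishes a.e. Hence $g_j\mu=-\bar\partial U_j/\pi$ vanishes there. By purity, so does $\mu$. Thus $\operatorname{spt}\mu\subset\overline{\mathcal R}$, and the Theorem is proved. ∎

The construction of $\mathcal R$ involved choices. The next result shows that they affect it only by a set of zero analytic capacity.

**Proposition.** *If the Theorem holds with a Borel set $\mathcal R'$ and a map $\rho'$, then $\gamma(\mathcal R\setminus\mathcal R')=0$.*

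*Proof.* Let $E\subset\mathcal R\setminus\mathcal R'$ be compact, and let $\eta$ be admissible and supported in $E\setminus\Omega_p$. For $\psi\in C_c^\infty(\mathbb C)$, the function $\widehat{\psi\eta}$ belongs to $H(\mathcal R')$, so it equals $\rho'f$ on $\mathcal R'$ for some $f\in A$. By (ii) and (iii), the pair $(f,\widehat{\psi\eta})$ satisfies (8). Lemma 3 gives $\operatorname{spt}\eta\subset Z$, so $\eta=0$. By (6) and (9), $\gamma(E)=0$. ∎
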